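\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\qq}{\boldsymbol{q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Unconditional convergence and error estimates for the\\
``exterior approach'' to the inverse obstacle problem\\ for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ``exterior approach'' of Bourgeois and Dard\'e, which recovers a Dirichlet obstacle from one pair of lateral Cauchy data. Its convergence was proved for the exact temperature, without a rate, and under a continuity assumption on the iterates. We remove that assumption, in every dimension and for obstacles of arbitrary regularity, and obtain a residual of order $1/n$ after $n$ steps. This exponent is optimal. For smooth obstacles we find the exact factor of geometric convergence. We then couple the level set step with quasi-reversibility and noisy data. With three safeguards and an a priori choice of the parameters, the algorithm converges in Hausdorff distance for every Lipschitz obstacle. For $C^3$ obstacles the error is at most a negative power of $|\log\delta|$, where $\delta$ is the noise level, and no method has a better type of rate.
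\end{abstract}

\section{Introduction}
We are concerned with the identification of an obstacle $O$, kept at zero temperature inside a heat conducting body $D\subset\R^d$, $d\ge2$. The initial temperature is zero. The data are one temperature and one heat flux, measured on a part of $\partial D$ during a finite time. Many numerical methods for this problem update a candidate obstacle by solving forward problems, see for instance \cite{CKY,HT}, and \cite{CDD} for the regularization of such methods in the elliptic case. The determination of an unknown boundary is severely ill-posed. Logarithmic stability estimates are proved in \cite{ABRV} for elliptic equations and in \cite{CRV,DRV} for parabolic ones, and \cite{DRV} shows that the logarithm cannot be avoided.

The ``exterior approach'' needs no forward solver. It was introduced for the Laplace equation by Bourgeois and Dard\'e \cite{BD1}, see also \cite{Darde}, and was later applied to the Stokes system \cite{BD2}, the heat equation \cite{BD} and the wave equation \cite{BPD}. Starting from an open set $O_0\supset O$, it repeats two steps:
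\begin{enumerate}
\item the temperature $u$ is approximated outside the current guess $O_n$ by quasi-reversibility \cite{LL};
\item a Poisson problem is solved in $O_n$ with the velocity $V(x)=\|u(x,\cdot)\|_{L^2(0,T)}$ as boundary value, and $O_{n+1}$ is the region where the solution is negative.
\end{enumerate}
The main theorem of \cite[Section 4]{BD}, modelled on \cite[Theorem 2.5]{BD1}, concerns the second step with the exact velocity. It asserts that $O_n$ tends to a Lipschitz obstacle $O$, \emph{provided} that the solutions of a Dirichlet problem in $O_n$ converge to the solution in the limit set. The sufficient conditions given there are that $d=2$ and the complements of the $O_n$ are connected, or that the $O_n$ are uniformly Lipschitz. We know of no convergence rate for the method, and of no convergence theorem for the two steps coupled together.

We first prove that the proviso and the regularity of $O$ are both unnecessary, and that $V\le w_0/n$ in $O_n$ for a fixed function $w_0$ (Theorem \ref{main}). The right-hand side $f$ of the Poisson problem is required in \cite{BD} to dominate $\Delta V$, which is unknown and may be a singular measure. We show that an explicit constant suffices when $O$ is a union of balls of a given radius (Theorem \ref{constant}). We then compute the exact asymptotic rate for smooth obstacles (Theorem \ref{rate}) and show that the exponent in $1/n$ is optimal in general (Proposition \ref{slow}). Our last result deals with both steps and with noisy data (Theorem \ref{noisy}). It gives a guaranteed enclosure of the obstacle and, for $C^3$ obstacles or nonnegative temperatures, a logarithmic error estimate in Hausdorff distance.

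Two observations are behind these results. The first is that $V$ is subharmonic. The second is that the successive level set functions add up to a single function with positive Laplacian, much as in the Baiocchi transform of Hele-Shaw flows \cite{EJ}. That function shows that each point of the computed front can be reached from outside by a short chain of balls, although we know nothing about the regularity of the front. To see this we combine Hardy's inequality \cite{Ancona,Hajlasz} with Agmon's exponential weights \cite{Agmon}. Propagation of smallness along such chains, after an extension across the measurement surface, is a classical technique \cite{ARRV}.

The paper proceeds as follows. Section 2 states the problem and studies the velocity. Section 3 gives error estimates for quasi-reversibility in irregular domains. The ``exterior approach'' is analyzed with exact data in section 4 and with noisy data in section 5. Section 6 lists what remains open.

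\section{The inverse problem and some properties of the velocity}
\subsection{Statement of the problem}
Let $D$ be a bounded Lipschitz domain and $\Gamma$ a nonempty open subset of $\partial D$. The obstacle is a nonempty open set $O\Subset D$, equal to the interior of its closure, such that $\Omega=D\setminus\overline O$ is connected. It need not be connected, and it has no regularity unless we say so. With $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$, the temperature $u\in L^2(0,T;H^1(\Omega))$ satisfies
\begin{equation}\label{obstacle}
\left\{\begin{array}{ll}
\partial_tu-\Delta u=0&\text{in }Q,\\
u=g_0,\quad\partial_\nu u=g_1&\text{on }\Sigma,\\
u=0&\text{on }\partial O\times(0,T),\\
u=0&\text{on }\Omega\times\{0\},
\end{array}\right.
\end{equation}
where $(g_0,g_1)\ne0$ throughout. We call $y\in L^2_{\rm loc}(\omega;L^2(0,T))$ a \emph{causal solution} in an open set $\omega$ if its extension by zero to $t<0$ solves the heat equation in $\omega\times(-\infty,T)$. The first and last lines of \eqref{obstacle} mean that $u$ is a causal solution in $\Omega$. The third means that $\chi u\in L^2(0,T;H^1_0(\Omega))$ for all $\chi\in C_0^\infty(D)$. For a Lipschitz obstacle this is the setting of \cite{BD}.

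We write $|y|_T(x)=\|y(x,\cdot)\|_{L^2(0,T)}$ and $E^r=\{x:\dist(x,E)<r\}$, and $A_sW(x)$ is the mean value of $W$ over $B(x,s)$. The Hausdorff distance of compact sets is $d_H$. That of open sets is $d^H(U,U')=d_H(\overline D\setminus U,\overline D\setminus U')$, see \cite{HP}. Except in section \ref{sec_general}, the initial guess $O_0$ is an open set of class $C^2$ such that $\overline O\subset O_0\Subset D$ and $D\setminus\overline{O_0}$ is connected. We fix an open set $D'$ with $O_0\Subset D'\Subset D$.

Let $P$ be a compact convex set with nonempty interior. A \emph{$P$-set} is a compact subset of $D$ which is a union of isometric copies of $P$. The closure of a Lipschitz obstacle is a $P$-set for a small enough cone $P$. By convexity there is $\kappa=\kappa(P,D)\in(0,1)$ such that, for every $P$-set $K$,
\begin{equation}\label{thick}
K\cap B(x,r)\ \text{contains a ball of radius }\kappa r,\qquad x\in K,\quad 0<r\le\operatorname{diam}D.
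\end{equation}

\subsection{Causal solutions}
\begin{lemma}\label{causal}
Let $y$ be a causal solution in $\omega$. Then $x\mapsto y(x,\cdot)\in L^2(0,T)$ is real analytic and $|y|_T$ is subharmonic in $\omega$. Moreover there is $\theta=\theta(d)\in(0,1)$ such that, if $B(x,R)\subset\omega$ and $m(r)=\sup_{B(x,r)}|y|_T$,
\begin{equation}\label{three}
m(R/2)\le2\,m(R/8)^\theta\,m(3R/4)^{1-\theta}.
\end{equation}
\end{lemma}
\begin{proof}
By the interior estimates for the heat equation \cite[Section 2.3.3]{Evans}, $y$ is smooth and its derivatives are bounded up to $t=T$, locally in $x$. Furthermore
\[|\nabla y(x,t)|\le Cr^{-d-3}\int_{t-r^2}^t\int_{B(x,r)}|y|,\qquad B(x,r)\Subset\omega.\]
Minkowski's inequality gives $|\nabla y|_T(x)\le Cr^{-1}\sup_{B(x,r)}|y|_T$. We apply this $j$ times with radius $r/j$. Any product $\partial^j$ of $j$ spatial derivatives in unit directions then satisfies
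\[|\partial^jy|_T(x)\le(Cj/r)^j\sup_{B(x,r)}|y|_T,\]
which proves analyticity.

For unit vectors $e\in\R^d$ and $\xi\in L^2(0,T)$, consider $F(\zeta)=(y(x+\zeta Re,\cdot),\xi)$. By the last estimate, $F$ extends holomorphically to a neighborhood of $[-1/2,1/2]$ depending only on $d$, where $|F|\le2m(3R/4)$. On $[-1/8,1/8]$ we have $|F|\le m(R/8)$. The two-constants theorem, in that neighborhood slit along $[-1/8,1/8]$, yields \eqref{three}.

Finally let $W=(\sigma^2+|y|_T^2)^{1/2}$ with $\sigma>0$. The Cauchy--Schwarz inequality gives $|\nabla W|\le|\nabla y|_T$. Hence
\[W\Delta W=\int_0^Ty\,\partial_ty\,dt+|\nabla y|_T^2-|\nabla W|^2\ge\tfrac12\,y(\cdot,T)^2\ge0,\]
and we let $\sigma\to0$.
\end{proof}

\subsection{The velocity}
We set $V=|u|_T$ in $\Omega$ and $V=0$ in $\overline O$.
\begin{lemma}\label{velocity}
The function $V$ belongs to $H^1(D)$, is positive almost everywhere in $\Omega$, and satisfies $\Delta V\ge0$ in the whole of $D$. In particular $M:=\sup_{D'}V<\infty$. If $\overline O$ is a $P$-set, there is $\alpha=\alpha(P,D)\in(0,1]$ such that
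\begin{equation}\label{holder}
V\le CM\dist(\cdot,O)^\alpha\quad\text{in }D'.
\end{equation}
\end{lemma}
\begin{proof}
As in \cite{BD}, the inequality $|\nabla|y|_T|\le|\nabla y|_T$ shows that $y\mapsto|y|_T$ is bounded from $L^2(0,T;H^1)$ to $H^1$. By approximation, $\chi V\in H^1_0(\Omega)$ for nonnegative $\chi\in C_0^\infty(D)$, and therefore $V\in H^1(D)$. The function $V^2$ is analytic and not identically zero in the connected set $\Omega$, so its zeros there form a null set.

We test the inequality $\Delta V\ge0$, valid in $\Omega$, with $\chi\min(1,V/\sigma)\in H^1_0(\Omega)$. After dropping a nonnegative term we get $\int\min(1,V/\sigma)\nabla V\cdot\nabla\chi\le0$. Letting $\sigma\to0$ gives $\Delta V\ge0$ in $D$.

Now let $\overline O$ be a $P$-set, $x_0\in\overline O$ and $B(x_0,3r)\subset D'$. For $x\in B(x_0,r)\cap\Omega$, the mean value inequality on $B(x,2r)$ and \eqref{thick} give $V(x)\le(1-(\kappa/2)^d)\sup_{B(x_0,3r)}V$. Iterating, we obtain \eqref{holder}.
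\end{proof}

To convert bounds on $V$ into distances we use the function
\[\Theta(r)=\inf\Big\{\sup_BV:\ B\subset O_0\setminus\overline O\text{ is a ball of radius }r\Big\}.\]
It is nondecreasing, and it is positive by Lemma \ref{velocity} and compactness. If $O$ is Lipschitz and $x\notin O$, then $B(x,r)\setminus\overline O$ contains a ball of radius $cr$. Hence
\begin{equation}\label{convert}
\Theta\big(c\,d^H(U,O)\big)\le\sup_UV\qquad\text{for open sets }O\subset U\subset O_0,\ U\neq O .
\end{equation}

\begin{lemma}\label{growth}
Assume that $O$ is of class $C^3$, or that $O$ is Lipschitz and $u\ge0$. Then there are $c,\mu>0$ such that $\Theta(r)\ge cr^\mu$.
\end{lemma}
\begin{proof}
In the first case we use \cite[Theorem 2]{EFV}, which reads as follows. Let $\mathsf A$ be symmetric, Lipschitz and uniformly elliptic, and let $|\partial_tv-\dv(\mathsf A\nabla v)|\le C_0(|v|+|\nabla v|)$ in $B_4\times[-16,0]$. Then for $0<r\le1/2$
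\[\int_{B_{2r}}v(\cdot,0)^2\le(C\Lambda)^C\int_{B_r}v(\cdot,0)^2,\qquad
\Lambda=\int_{B_4\times(-16,0)}v^2\Big/\int_{B_1}v(\cdot,0)^2,\]
where $C$ depends only on $d$, $C_0$ and the constants of $\mathsf A$.

Away from $\partial O$ we apply this to $u$, at a fixed scale. Near $\partial O$ we apply it to the odd reflection of $u$ in boundary normal coordinates. In these coordinates the metric is $C^1$ and block diagonal, so its even reflection is Lipschitz. Choose a compact interval $I\subset(0,T)$ of positive length on which $u(\cdot,t)\not\equiv0$. For $t\in I$, the analytic function $u(\cdot,t)$ vanishes on no open set. By compactness, $\Lambda$ is bounded uniformly with respect to the center and to $t\in I$. Iteration gives $\int_Bu(\cdot,t)^2\ge cr^{C}$ for all the balls $B$ in the definition of $\Theta(r)$, and we integrate over $I$.

In the second case, choose $x_1\in\Omega$ and an interval $I\Subset(0,T)$ such that $u(x_1,\cdot)\ge c$ on $I$. Since $\Omega$ is Lipschitz, the center $x$ of $B$ is joined to $x_1$ by a chain of $O(1+|\log r|)$ balls whose radii are comparable to their distance to $\partial\Omega$ and have a bounded sum. Refining the chain by a fixed factor, we make the sum of the squared radii as small as we wish. The parabolic Harnack inequality then gives $u(x,\cdot)\ge cr^\mu$ on a translate of $I$ contained in $(0,T)$.
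\end{proof}

\section{Some error estimates for quasi-reversibility}\label{sec_qr}
In this section $u\in H^1(Q)$ and $g_1\in L^2(\Sigma)$. We are given noisy data such that
\begin{equation}\label{noise}
\|g_0^\delta-g_0\|_{L^2(\Sigma)}^2+\|g_1^\delta-g_1\|_{L^2(\Sigma)}^2\le\delta^2,\qquad0<\delta<1.
\end{equation}

\subsection{The relaxed formulation}
We use the relaxed formulation of \cite[Section 3.2.2]{BD}, with regularization parameter $\delta^2$. Let $K\subset O_0$ be compact and $Q_K=(D\setminus K)\times(0,T)$. We consider the pairs $(v,\qq)$ such that $v\in H^1(Q_K)$, $v(\cdot,0)=0$, $\qq$ and $\dv\qq$ are square integrable in $Q_K$, and $\qq\cdot\nu\in L^2(\Sigma)$. Among them, $(u^\delta,\qq^\delta)$ minimizes
\begin{equation}\label{qr}
\begin{aligned}
&\|\partial_tv-\dv\qq\|^2+\|\nabla v-\qq\|^2+\|v-g_0^\delta\|^2_{L^2(\Sigma)}+\|\qq\cdot\nu-g_1^\delta\|^2_{L^2(\Sigma)}\\
&\qquad+\delta^2\big(\|\partial_tv\|^2+\|\nabla v\|^2+\|\qq\|^2+\|\dv\qq\|^2\big),
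\end{aligned}
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(Q_K)$. Since $\|v\|\le T\|\partial_tv\|$, the Lax--Milgram lemma provides a unique minimizer, with no regularity of $K$.

If $\overline O\subset K$, then $(u,\nabla u)$ is a competitor. The errors $e=u^\delta-u$ and $\pp=\qq^\delta-\nabla u$ therefore satisfy
\begin{equation}\label{residual}
\|\partial_te-\dv\pp\|+\|\nabla e-\pp\|+\|e\|_{L^2(\Sigma)}+\|\pp\cdot\nu\|_{L^2(\Sigma)}\le C\delta,\qquad\|e\|\le C,
\end{equation}
where $C$ depends only on $T$ and $\|u\|_{H^1(Q)}$.

\subsection{A local error estimate}
Fix a small ball $B_*$ centered on $\Gamma$, with $B_*\cap\partial D\subset\Gamma$ and $B_*\cap\overline{D'}=\emptyset$. Fix also a point $x_*\in B_*\setminus\overline D$ closer to $\partial B_*$ than to $\overline D$. We set
\[\omega=(D\setminus K)\cup B_*,\qquad\ell(x)=\dist(x,\partial\omega),\qquad k(x,x')=\inf_\gamma\int_\gamma\frac{|dz|}{\ell(z)},\]
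where $\gamma$ runs over the paths from $x$ to $x'$ in $\omega$. Thus $k\in[0,\infty]$ is the quasihyperbolic distance of $\omega$. The ball $B(x_*,\ell(x_*))$ lies in $B_*\setminus\overline D$ and does not depend on $K$. From now on $0<8s\le\dist(O_0,\partial D')$.

\begin{proposition}\label{local}
Let $\overline O\subset K$, $x\in\overline{O_0}\setminus K^{8s}$, $L\ge1$ and $k(x,x_*)<L$. Then
\[A_s|u^\delta-u|_T(x)\le C\big(e^{dL/2}\,\delta^{\exp(-c_dL)}+s^{-d/2}\delta\big),\]
where $c_d$ depends only on $d$, and $C$ does not depend on $K$, $x$, $s$, $L$ or $\delta$.
\end{proposition}
\begin{proof}
For $\psi\in L^2(0,T;H^2(\R^d))$ define
\[\langle R,\psi\rangle=\int_{Q_K}\big((\partial_te-\dv\pp)\psi+(\nabla e-\pp)\cdot\nabla\psi\big)+\int_\Sigma\big((\pp\cdot\nu)\psi-e\,\partial_\nu\psi\big).\]
By \eqref{residual}, $R$ has norm at most $C\delta$ in $L^2(0,T;H^{-2}(\R^d))$. Extend $e$ by zero outside $D$ and for $t<0$. For $\psi\in C_0^\infty(\omega\times(-\infty,T))$, integration by parts gives $\langle R,\psi\rangle=\int e\,(-\partial_t\psi-\Delta\psi)$.

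Let $z$ solve $\partial_tz-\Delta z=R$ in $\R^d\times(0,T)$ with zero initial value. The Fourier transform in $x$ and Young's inequality in $t$ give
\[\|\hat z(\xi,\cdot)\|_{L^2(0,T)}\le\min(T,|\xi|^{-2})\,\|\hat R(\xi,\cdot)\|_{L^2(0,T)},\]
so that $\|z\|_{L^2(\R^d\times(0,T))}\le C\delta$. In particular $A_s|z|_T\le Cs^{-d/2}\delta$. The difference $y=e-z$ is a causal solution in $\omega$. It is bounded by $C$ in $L^2(\omega\times(0,T))$ and equals $-z$ in $B_*\setminus\overline D$.

Cut a path from $x_*$ to $x$, of quasihyperbolic length less than $L$, into $J\le5L+1$ pieces of length at most $1/5$. Call their end points $x_0=x_*,\dots,x_J=x$ and put $\ell_j=\ell(x_j)$. Since $\ell$ is $1$-Lipschitz, $\ell_j\ge e^{-L}\ell_0$ and $|x_{j+1}-x_j|\le(e^{1/5}-1)\ell_j\le\ell_j/4$. Hence $B(x_{j+1},\ell_{j+1}/8)\subset B(x_j,\ell_j/2)$.

Let $m_j$ be the supremum of $|y|_T$ on $B(x_j,\ell_j/8)$. The mean value inequality gives $m_0\le C\delta$, and also $|y|_T\le Ce^{dL/2}$ on each $B(x_j,3\ell_j/4)$. By \eqref{three}, $m_{j+1}\le m_j^\theta(Ce^{dL/2})^{1-\theta}$ with a larger $C$. Therefore $m_J\le Ce^{dL/2}\delta^{\theta^J}$. As $B(x,s)\subset B(x_J,\ell_J/8)$, the result follows.
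\end{proof}

\subsection{A bound on the quasihyperbolic distance}
A logarithmic rate requires $L=O(\log(1/s))$. This may fail if $D\setminus K$ has long narrow channels. The next lemma shows that a subharmonic function which is nonpositive near $K$ must be very small at the end of such a channel.

\begin{lemma}\label{access}
There are $C_1$, depending only on $d,D,O_0,P$, and $s_0>0$ such that the following holds for $s\le s_0$. Let $K$ be a nonempty $P$-set with $K^{8s}\subset O_0$. Let $\Psi$ be continuous and subharmonic in $O_0$, with $\Psi\le s^{-5}$ in $O_0$ and $\Psi\le0$ in $K^{8s}$. If $x\in\overline{O_0}\setminus K^{8s}$ satisfies either $\dist(x,\partial O_0)\le s$ or $A_s\Psi(x)\ge1$, then
\[k(x,x_*)<C_1\log(1/s).\]
\end{lemma}
\begin{proof}
We first recall the proof of Hardy's inequality, following \cite{Hajlasz}. Let $\psi\in C_0^\infty(O_0\setminus K)$, $y\in O_0\setminus K$ and $r=\dist(y,K)$, so that $r\le C\ell(y)$. By \eqref{thick}, $\psi$ vanishes on a fixed proportion of $B(y,2r)$. Then \cite[Lemma 7.16]{GT} gives
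\[|\psi(y)|\le C\int_{B(y,2r)}\frac{|\nabla\psi(z)|}{|y-z|^{d-1}}\,dz\le C\ell(y)\,\mathcal M|\nabla\psi|(y),\]
where $\mathcal M$ is the maximal operator. Since $\mathcal M$ is bounded on $L^2$,
\begin{equation}\label{hardy}
\int\frac{\psi^2}{\ell^2}\le C_H\int|\nabla\psi|^2,\qquad\psi\in H^1_0(O_0\setminus K),
\end{equation}
where $C_H$ depends only on $d,D,O_0,P$.

Let $k_0$ be the quasihyperbolic distance to $\partial O_0$. We claim that $k_0(x)\le C\log(1/s)$. If $\dist(x,\partial O_0)\le s$, then $k_0(x)\le1$. Otherwise $A_s\Psi(x)\ge1$. For $m>0$ and $c=(4C_H)^{-1/2}$ we set
\[k_m=\min(k_0,m),\qquad\zeta=(e^{ck_m}-e^c)^+,\qquad\psi=\zeta\Psi^+.\]
The function $\zeta$ is locally Lipschitz in $\omega$, vanishes near $\partial O_0$, and satisfies $|\nabla\zeta|\le c(\zeta+e^c)/\ell$. The continuous subharmonic function $\Psi^+$ belongs to $H^1_{\rm loc}(O_0)$, and $\ell\ge8s$ on its support. Thus $\psi\in H^1_0(O_0\setminus K)$. Testing $\Delta\Psi^+\ge0$ with $\zeta^2\Psi^+$, we find
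\[\int|\nabla\psi|^2\le\int(\Psi^+)^2|\nabla\zeta|^2\le2c^2\int\frac{\psi^2}{\ell^2}+Cs^{-12}.\]
By \eqref{hardy} and the choice of $c$, this implies $\int\psi^2\le Cs^{-12}$. On $B(x,s)$ we have $k_m\ge k_m(x)-1$, and the mean value of $(\Psi^+)^2$ there is at least $1$. Consequently
\[e^{c(k_m(x)-1)}-e^c\le Cs^{-6-d/2}.\]
Letting $m\to\infty$ proves the claim.

It remains to go from a point $y\in\partial O_0$ to $x_*$. On the outer normal we have $\ell(y+\sigma\nu)\ge\sigma+8s$ for $0\le\sigma\le\sigma_0$, where $\sigma_0>0$ is fixed and $s$ is small. This segment has quasihyperbolic length at most $\log(1/s)+C$. It ends in a fixed compact subset of the connected open set $(D\setminus\overline{O_0})\cup B_*$, hence at a bounded distance from $x_*$. The additive constants are absorbed by taking $s_0$ small.
\end{proof}

\section{The ``exterior approach'' with exact data}
\subsection{Convergence without any additional assumption}\label{sec_general}
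We recall the iteration of \cite{BD}. Here $O_0$ is any open set with $O\subset O_0\Subset D$. One chooses $\tilde V\in H^1(D)$ and $f\in H^{-1}(D)$ such that
\begin{equation}\label{source}
\tilde V^+=V,\qquad g:=f-\Delta\tilde V\ge0.
\end{equation}
For an open set $U\subset D$, let $w_U\in H^1_0(U)$ solve $-\Delta w_U=g$ in $U$. We extend it by zero, and note that $w_U\ge0$. With $w_n=w_{O_n}$, the iteration is
\begin{equation}\label{iteration}
\phi_n=\tilde V-w_n,\qquad O_{n+1}=O_n\setminus\operatorname{supp}\phi_n^+.
\end{equation}
The decreasing sequence $(O_n)$ converges for $d^H$ to the interior $O_\infty$ of $\bigcap_nO_n$. In \cite{BD} the equality $O_\infty=O$ is obtained for Lipschitz $O$, under the assumption that $w_n\to w_{O_\infty}$ in $H^1_0(D)$.

\begin{theorem}\label{main}
Let $O$ and $u$ satisfy \eqref{obstacle}, and let \eqref{source} hold. Then for all $n\ge1$
\begin{equation}\label{bound}
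O\subset O_n,\qquad V\le\frac{w_0}{n}\quad\text{a.e. in }O_n.
\end{equation}
Consequently $|O_n\setminus\overline O|\to0$ and $O_\infty=O$. If $O$ is Lipschitz, then $w_n\to w_O$ in $H^1_0(D)$, so the assumption made in \cite{BD} is always satisfied.
\end{theorem}
\begin{proof}
In $O$ we have $\phi_n\le0$, whence $O\subset O_n$ by induction. Almost everywhere in $O_{n+1}$ we have $w_n\ge\tilde V$ and $w_n\ge0$, that is, $w_n\ge V$.

Consider $z=w_{n+1}-w_n+V$. In $O_{n+1}$ it satisfies $\Delta z=\Delta V\ge0$ and $z^+\le w_{n+1}$. The function $\psi=\min(z^+,w_{n+1})$ lies between $0$ and $w_{n+1}$, so it belongs to $H^1_0(O_{n+1})$. It equals $z^+$ in $O_{n+1}$. Hence $\int|\nabla\psi|^2=\int\nabla z\cdot\nabla\psi\le0$ and $\psi=0$, which means that
\[w_{n+1}\le w_n-V\quad\text{a.e. in }O_{n+1}.\]
By induction $0\le w_n\le w_0-nV$ in $O_n$, and \eqref{bound} is proved.

It follows that $V=0$ almost everywhere in $\bigcap_nO_n$. By Lemma \ref{velocity}, this set meets $\Omega$ in a null set. Thus $|O_n\setminus\overline O|\to0$, and the open set $O_\infty$ is contained in $\overline O$. As it contains $O$, it is equal to $O$.

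The sequence $(w_n)$ is bounded in $H^1_0(D)$. Any weak limit point solves $-\Delta w=g$ in $O$ and vanishes almost everywhere outside $\overline O$. If $O$ is Lipschitz, this limit lies in $H^1_0(O)$ and equals $w_O$. The convergence is strong because $\int|\nabla w_n|^2=\langle g,w_n\rangle\to\langle g,w_O\rangle=\int|\nabla w_O|^2$.
\end{proof}

\begin{remark}
For other equations the velocity need not be subharmonic, but the qualitative conclusion holds under a weaker condition. Let $V\in H^1(D)$ be nonnegative, zero in $\overline O$, continuous in $\Omega$ and positive almost everywhere in $\Omega$. Assume that each component of $\{V>0\}$ meets $D\setminus\overline{O_0}$. The functions $w_n$ decrease to some $w\in H^1_0(D)$. With $E=\bigcap_nO_n$ we have $V\mathbf 1_E=\min(V,w)\in H^1(D)$. So $\mathbf 1_E$ is locally $H^1$ in $\{V>0\}$, hence constant on each component, hence zero there. Again $O_\infty=O$.
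\end{remark}

\subsection{A constant right-hand side}
In computations $f$ is a constant. Let then $f>0$ and, for continuous functions $V_n\ge0$ on $\partial O_n$, consider
\begin{equation}\label{poisson}
\left\{\begin{array}{ll}\Delta\phi_n=f&\text{in }O_n,\\ \phi_n=V_n&\text{on }\partial O_n,\end{array}\right.
\qquad O_{n+1}=\{x\in O_n:\phi_n(x)<0\}.
\end{equation}
By the strong maximum principle, this rule for $O_{n+1}$ agrees with that of \eqref{iteration}.

All the sets $O_n$ are regular for the Dirichlet problem. Indeed, if $O_n$ is regular, then $\phi_n$ is continuous on $\overline{O_n}$. It vanishes on $\partial O_{n+1}$ since $V_n\ge0$, so $-\phi_n$ is a barrier for $O_{n+1}$ \cite[Chapter 6]{AG}.

Let $H_n$ denote the harmonic extension from $\partial O_n$ to $O_n$, and put $h_n=H_nV_n$. Let $\tau_n$ solve $-\Delta\tau_n=1$ in $O_n$ with zero boundary values. Then $\phi_n=h_n-f\tau_n$ in $O_n$, and $-\phi_n=f\tau_{n+1}$ in $O_{n+1}$. By induction,
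\begin{equation}\label{sum}
f\tau_n=f\tau_0-\sum_{j<n}h_j,\qquad\phi_n=\sum_{j\le n}h_j-f\tau_0\qquad\text{in }O_n.
\end{equation}
We shall also use the following consequence of the maximum principle: for $\psi\in C^2(\overline{O_n})$,
\begin{equation}\label{compare}
\lambda_1\le\Delta\psi\le\lambda_2\quad\Longrightarrow\quad\lambda_1\tau_n\le H_n\psi-\psi\le\lambda_2\tau_n.
\end{equation}

\begin{theorem}\label{constant}
Let $O$ be a union of balls of radius $\rho\le\dist(O,\partial O_0)$, let $M_0=\max_{\partial O_0}V$, and let
\[f>f_*:=2^{d-1}d\,M_0\,\rho^{-2}.\]
Then the iteration \eqref{poisson} with $V_n=V$ satisfies $\overline O\subset O_n$ and $V\le f\tau_0/n$ in $O_n$ for all $n\ge1$. In particular $d^H(O_n,O)\to0$. In the two cases of Lemma \ref{growth}, $d^H(O_n,O)\le Cn^{-1/\mu}$.
\end{theorem}
\begin{proof}
By the maximum principle, $V\le M_0$ in $O_0$. Let $B(c,\rho)\subset O$. In the annulus $\rho<|x-c|<2\rho$, the function $V$ is below the radial harmonic function with boundary values $0$ and $M_0$. The latter is concave in $|x-c|$, and its initial slope is at most $\Lambda=2^{d-1}M_0/\rho$. Therefore
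\[V\le\Lambda(|x-c|-\rho)\le\psi_c:=\frac{\Lambda}{2\rho}\big(|x-c|^2-\rho^2\big)\quad\text{in }\overline{O_0}\setminus B(c,\rho),\]
and $\Delta\psi_c=f_*$. The closures of the balls $B(c,\rho)$ cover $\overline O$, so $V$ is continuous on $\overline{O_0}$.

If $\overline O\subset O_n$, then \eqref{compare} gives $\phi_n\le\psi_c-(f-f_*)\tau_n$, which is negative on $\overline{B(c,\rho)}$. Hence $\overline O\subset O_{n+1}$. Since $V$ is subharmonic, $h_j\ge V$ in $O_j$, and \eqref{sum} gives $nV\le f\tau_0$ in $O_n$. The convergence follows as in Theorem \ref{main}, and the rate follows from \eqref{convert}.
\end{proof}

In the next statement $\tau$ solves $-\Delta\tau=1$ in $O$ and vanishes on $\partial O$.

\begin{theorem}\label{rate}
In the setting of Theorem \ref{constant}, assume that $O$ is of class $C^3$ and that $V>0$ in $\overline{O_0}\setminus\overline O$. Then
\[\lim_{n\to\infty}d_H(\overline{O_n},\overline O)^{1/n}=1-a_0,\qquad\text{where}\quad a_0=\min_{\partial O}\frac{|\partial_\nu u|_T}{f\,|\partial_\nu\tau|}\in[0,1).\]
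\end{theorem}
If $u\ge0$, the strong maximum principle and Hopf's lemma give $V>0$ in $\Omega$ and $a_0>0$. The convergence is then geometric.
\begin{proof}
Let $a=|\partial_\nu u|_T/(f|\partial_\nu\tau|)$ on $\partial O$. With the notation of the previous proof, $|\partial_\nu u|_T\le\Lambda$. Comparison with an interior ball gives $|\partial_\nu\tau|\ge\rho/d$. Hence $a\le f_*/f<1$.

Let $\psi\in C^2(\R^d)$ be an extension of $-f\tau$. In $\Omega$ and near $\partial O$, it is comparable to $\dist(\cdot,O)$. Since $u$ is regular up to $\partial O\times[0,T]$, the quotient $V/\psi$ extends continuously to $\partial O$, with value $a$. Theorem \ref{constant} and the positivity of $V$ show that $d_H(\overline{O_n},\overline O)\to0$. For large $n$ this distance is therefore comparable to $m_n=\max_{\overline{O_n}}\psi$.

Fix a small $\sigma>0$. For large $n$, \eqref{compare} gives
\begin{equation}\label{twosided}
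(1-\sigma)f\tau_n\le H_n\psi-\psi\le(1+\sigma)f\tau_n\quad\text{in }O_n,
\end{equation}
and $V\ge a_\sigma\psi$ on $\partial O_n$, where $a_\sigma=(a_0-\sigma)^+$. In $O_{n+1}$ we then have
\[a_\sigma H_n\psi\le h_n<f\tau_n\le\frac{H_n\psi-\psi}{1-\sigma}.\]
Since $H_n\psi\le m_n$, this gives $m_{n+1}\le(1-(1-\sigma)a_\sigma)m_n$. Hence $\limsup m_n^{1/n}\le1-a_0$.

For the lower bound, take $x_0\in\partial O$ with $a(x_0)=a_0$, and a closed exterior ball which meets $\overline O$ only at $x_0$. From the fundamental solution with pole at its center we obtain a function $b$, harmonic near $\overline O$, with $b(x_0)=0$ and $b>0$ on $\overline O\setminus\{x_0\}$. As $b$ is Lipschitz, $b\ge-C\psi$ in $\Omega$ near $\partial O$. We claim that for large $n$
\[V\le a'_\sigma\psi+\sigma b\quad\text{on }\partial O_n,\qquad a'_\sigma=a_0+(C+1)\sigma.\]
In a fixed neighborhood of $x_0$ this follows from $V\le(a_0+\sigma)\psi$. On the rest of $\partial O_n$ it holds because $b$ is bounded below by a positive constant, while $V$ tends to zero.

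We take harmonic extensions, evaluate at $x_0$ and use \eqref{twosided}. This gives $h_n(x_0)\le a'_\sigma(1+\sigma)f\tau_n(x_0)$. By \eqref{sum},
\[\tau_{n+1}(x_0)\ge\big(1-a'_\sigma(1+\sigma)\big)\tau_n(x_0).\]
Since $0<(1-\sigma)f\tau_n(x_0)\le m_n$ by \eqref{twosided}, we conclude that $\liminf m_n^{1/n}\ge1-a_0$.
\end{proof}

\subsection{Optimality of the general estimate}
The positivity of $V$ cannot be dropped from Theorem \ref{rate}, and the exponent of $n$ in Theorems \ref{main} and \ref{constant} cannot be improved.

\begin{proposition}\label{slow}
Let $d=2$ and $m\ge3$. There are a smooth obstacle and a solution of \eqref{obstacle} such that, for all large constants $f$, the iterates of Theorem \ref{constant} satisfy
\[\sup_{O_n}V\ge c\,n^{-m/(m-2)},\qquad d^H(O_n,O)\ge c\,n^{-1/(m-2)},\]
and all contain a fixed point of $\Omega$. The same holds for \eqref{iteration} with $\tilde V=V$ and a large constant $g$.
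\end{proposition}
\begin{proof}
Let $D$ be the unit disk, with polar coordinates $(r,\vartheta)$, and $O_0=B(0,9/10)$. Let $O$ be the union of the $2m$ disks of radius $1/(10m)$ centered at the points $\frac12e^{i(j+1/2)\pi/m}$. We prescribe $u=t\sin m\vartheta$ on $\partial D$.

By symmetry, $u$ vanishes on the $m$ lines $\vartheta=j\pi/m$. So does the first nonzero homogeneous term in the Taylor series of $x\mapsto u(x,\cdot)$ at the origin, whose degree $p$ is therefore at least $m$. Thus $V\le\Lambda|x|^p$ in $\overline{O_0}$ for some $\Lambda$, and $\sup_{B(0,r)}V\ge cr^p$ for small $r$.

Let $f>\max(f_*,2\Lambda p^2)$. By \eqref{compare}, $\phi_n\le\Lambda|x|^p-f\tau_n/2$. The same inequality holds for \eqref{iteration} when $g$ equals the constant $f/2$. If $B(0,r_n)\subset O_n$, then $\tau_n\ge(r_n^2-|x|^2)/4$ in this disk. Hence $B(0,r_{n+1})\subset O_{n+1}$, where
\[r_{n+1}^2=r_n^2-8\Lambda r_n^p/f.\]
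Starting from a small $r_0$, we get $r_{n+1}^{2-p}\le r_n^{2-p}+C$, and so $r_n\ge cn^{-1/(p-2)}$. As $d^H(O_n,O)\ge r_n$ and $p\ge m$, all the assertions follow.
\end{proof}

\section{The ``exterior approach'' with noisy data}
\subsection{The algorithm}
We now couple the two steps. We assume that a convex body $P$ is known such that $\overline O$ is a $P$-set. Let $\alpha$ be the exponent of Lemma \ref{velocity}. For $\beta>0$ and small $\delta$ we choose
\begin{equation}\label{param}
s=|\log\delta|^{-\beta},\qquad\eta=s^{\alpha/2},\qquad f=s^{-3},\qquad N=\lfloor s^{-4}\rfloor.
\end{equation}
To an iterate $O_n$ we associate the $P$-set
\[K_n=\text{union of the copies of $P$ contained in }\{x:\dist(x,\R^d\setminus O_n)\ge8s\}.\]

\medskip
\noindent{\bf Algorithm}
\begin{enumerate}
\item Start from $O_0$, and perform the next two steps for $n=0,\dots,N-1$.
\item Compute the solution $u_n$ of the quasi-reversibility problem \eqref{qr} with $K=K_n$.
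\item Set $V_n=(A_s|u_n|_T-\eta)^+$ on $\partial O_n$, and define $O_{n+1}$ by \eqref{poisson}.
\item Return $K_N$.
\end{enumerate}

This is the algorithm of \cite{BD} with three safeguards. First, quasi-reversibility is applied outside $K_n$, so that the front $\partial O_n$ lies inside the computational domain. Second, the velocity is averaged, which makes it continuous. Third, a threshold is subtracted from the velocity, which keeps the front out of the obstacle, even at corners.

\subsection{Convergence and error estimate}
\begin{theorem}\label{noisy}
There is $\beta_0>0$, depending only on $d,D,O_0,P$, such that the following holds for $0<\beta<\beta_0$. Let $O$ be a Lipschitz obstacle such that $\overline O$ is a $P$-set, and let $u\in H^1(Q)$ satisfy \eqref{obstacle} with $g_1\in L^2(\Sigma)$. There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and all data satisfying \eqref{noise},
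\begin{equation}\label{enclosure}
\overline O\subset K_N\subset O_N\subset\{V\le2\eta\}.
\end{equation}
Consequently $d_H(K_N,\overline O)$ and $d^H(O_N,O)$ tend to $0$ as $\delta\to0$. If $O$ is of class $C^3$, or if $u\ge0$, then with the exponent $\mu$ of Lemma \ref{growth}
\begin{equation}\label{log}
d_H(K_N,\overline O)+d^H(O_N,O)\le C\,|\log\delta|^{-\alpha\beta/(2\mu)}.
\end{equation}
The number $\delta_0$ depends on $(O,u)$ only through upper bounds for $\|u\|_{H^1(Q)}$ and $1/\dist(O,\partial O_0)$.
\end{theorem}
\begin{proof}
We take $\beta_0=1/(c_dC_1)$, with the constants of Proposition \ref{local} and Lemma \ref{access}. All the smallness conditions on $\delta$ below are independent of $n$. Note that $M\le C\|u\|_{L^2(Q)}$ by the mean value inequality.

The function $\bar V=(A_sV-\eta)^+$ is continuous and subharmonic near $\overline{O_0}$. On $\overline{O_0}$ it satisfies $(V-\eta)^+\le\bar V\le M$. We prove by induction on $n\le N$ that
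\[({\rm a}_n)\quad O^{9s}\subset O_n,\qquad\qquad({\rm b}_n)\quad A_s|u_n-u|_T\le s^4\ \text{ on }\partial O_n.\]
Property $({\rm a}_0)$ holds for small $s$. Property $({\rm b}_j)$ implies $|V_j-\bar V|\le s^4$ on $\partial O_j$, and therefore
\begin{equation}\label{close}
|h_j-H_j\bar V|\le s^4\quad\text{in }O_j.
\end{equation}

\emph{Step 1: $({\rm a}_n)$ and $({\rm b}_j)$ for $j<n$ imply $({\rm b}_n)$.}
By $({\rm a}_n)$ we have $\overline O\subset K_n$. Extend $H_j\bar V$ by $\bar V$ outside $O_j$. Since $O_j$ is regular and $H_j\bar V\ge\bar V$, this extension is continuous and subharmonic in $O_0$. Its values lie in $[0,M]$. Define
\[\Psi=\sum_{j<n}H_j\bar V-f\tau_0-ns^4.\]
Then $\Delta\Psi\ge f$ in $O_0$, and $\Psi\le NM\le s^{-5}$. By \eqref{sum} and \eqref{close}, $\Psi\le-f\tau_n\le0$ in $O_n$, which contains $K_n^{8s}$.

A point $x\in O_0\setminus O_n$ belongs to $O_j\setminus O_{j+1}$ for some $j<n$, and $\phi_j(x)\ge0$. Using \eqref{sum} and \eqref{close} again, we obtain
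\[\Psi(x)\ge\phi_j(x)-2ns^4\ge-2.\]
Now let $x\in\partial O_n$ with $\dist(x,\partial O_0)>s$. The function $\Psi-f|\cdot-x|^2/(2d)$ is subharmonic, so for small $s$
\[A_s\Psi(x)\ge\Psi(x)+\frac{fs^2}{2d+4}\ge-2+\frac1{(2d+4)s}\ge1.\]

Lemma \ref{access} thus applies, with $K=K_n$, at every point of $\partial O_n$. Proposition \ref{local} with $L=C_1\log(1/s)$ yields
\[A_s|u_n-u|_T\le Cs^{-dC_1/2}\exp\big(-|\log\delta|^{1-\beta/\beta_0}\big)+Cs^{-d/2}\delta\quad\text{on }\partial O_n.\]
Since $\beta<\beta_0$, the right-hand side decays faster than any power of $s$. This proves $({\rm b}_n)$ for small $\delta$.

\emph{Step 2: $({\rm a}_n)$ and $({\rm b}_n)$ imply $({\rm a}_{n+1})$.}
By \eqref{holder}, $A_sV\le Cs^\alpha\le\eta/2$ in $O^{10s}$. Moreover $s^4\le\eta/2$. Hence $V_n=0$ on $\partial O_n\cap O^{10s}$, and $V_n\le M$ on the rest of $\partial O_n$. For $x\in O^{9s}$ it follows that $V_n\le Ms^{-2}|\cdot-x|^2$ on $\partial O_n$. By \eqref{compare},
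\[\phi_n(x)\le(2dMs^{-2}-f)\,\tau_n(x)<0\]
as soon as $2dMs<1$. So $x\in O_{n+1}$, and the induction is complete.

\emph{Step 3: conclusion.}
Property $({\rm a}_N)$ gives $\overline O\subset K_N$. In $O_N$ we have $h_j\ge\bar V-s^4\ge V-\eta-s^4$ for all $j<N$. Since $\tau_N>0$ there, \eqref{sum} gives
\[V\le\eta+s^4+\frac{f\tau_0}{N}\le\eta+Cs\le2\eta\quad\text{in }O_N.\]
This proves \eqref{enclosure}.

Let $x\in K_N$ with $r=\dist(x,O)>0$. By \eqref{thick}, $K_N\cap B(x,r/2)$ contains a ball of radius $\kappa r/2$, and this ball does not meet $\overline O$. Hence $\Theta(\kappa r/2)\le2\eta$. Together with \eqref{convert} and the positivity of $\Theta$, this proves that both distances tend to zero. Lemma \ref{growth} then gives \eqref{log}.
\end{proof}

\begin{remark}
The body $P$ is not needed for convergence alone. Take instead
\[K_n=\{x:\dist(x,\R^d\setminus O_n)\ge8s\},\qquad s=(\log|\log\delta|)^{-1/(d+1)},\qquad\eta=1/|\log s|,\]
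with $f$ and $N$ as in \eqref{param}. By induction and the maximum principle for $\phi_n$, the sets $\overline D\setminus O_n$ are connected. Covering $\overline{O_0}\setminus O_n$ by $O(s^{-d})$ balls of radius $s$ centered in it, we get $k(x,x_*)\le Cs^{-d}$ on $\partial O_n$. This bound replaces Lemma \ref{access}, and Proposition \ref{local} still gives $({\rm b}_n)$ for small $\delta$. The rest of the proof of \eqref{enclosure} is unchanged. So $d^H(O_N,O)\to0$ for every Lipschitz obstacle, with parameters that depend only on $\delta$ and $d$.
\end{remark}

\subsection{Optimality of the logarithm}
Exponential instability is known for problems of this kind \cite{Alessandrini,DRV}. We include an example of the classical type within the class covered by Theorem \ref{noisy}.

\begin{proposition}\label{lower}
Let $D$ be the unit disk, $\Gamma=\partial D$ and $g_0=t$. There is a family of obstacles, bounded in $C^4$, such that for small $\delta$ every reconstruction method makes a Hausdorff error of at least $c|\log\delta|^{-4}$ for some obstacle of the family and some data satisfying \eqref{noise}.
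\end{proposition}
\begin{proof}
For large $m$, consider $O^\pm=\{r<\frac12\pm m^{-4}\cos m\vartheta\}$, with temperatures $0\le u^\pm\le T$. The Hausdorff distance between their closures is at least $m^{-4}$. The functions $u^\pm$ are even and $2\pi/m$-periodic in $\vartheta$, and they differ by a rotation. In the annulus $3/4<r<1$, the Fourier coefficients $z_j(r,t)$ of $u^+-u^-$ are therefore real, and they vanish for $|j|<m$.

Each $z_j$ solves $\partial_tz_j=\partial_r^2z_j+r^{-1}\partial_rz_j-j^2r^{-2}z_j$. It vanishes for $r=1$ and for $t=0$, and $|z_j|\le T$. The maximum principle gives
\[|z_j(r,t)|\le T\,\frac{r^{-|j|}-r^{|j|}}{(4/3)^{|j|}-(3/4)^{|j|}},\qquad\text{hence}\qquad|\partial_rz_j(1,t)|\le C|j|(3/4)^{|j|}.\]
The two heat fluxes thus differ by at most $Cm(3/4)^m$ in $L^2(\Sigma)$. This is less than $\delta$ for some $m\le C|\log\delta|$. The same data then satisfy \eqref{noise} for both obstacles, and any output is at distance at least $m^{-4}/2$ from one of them.
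\end{proof}

\section{Conclusion and perspectives}
With exact data, the level set iteration of \cite{BD} converges with no assumption on the iterates or on the regularity of the obstacle. Its residual is of order $1/n$, with an optimal exponent, and its exact asymptotic rate is known for smooth obstacles when the velocity does not vanish. With noisy data, the coupled method is a convergent regularization, and for smooth obstacles its error has the optimal logarithmic type.

Some questions are left open. Theorem \ref{noisy} uses the three safeguards of section 5, and we do not prove it for the algorithm without them. The exponent in \eqref{log} is not claimed to be sharp. The parameters \eqref{param} were chosen to keep the proof simple, and we have neither tested them numerically nor included the finite element error. For a merely Lipschitz obstacle and a temperature that changes sign, we obtain convergence, but a logarithmic rate by our argument would require a polynomial lower bound for $\Theta$ in that case. Finally, it would be interesting to obtain similar rates for the Stokes system and the wave equation, where the subharmonicity argument does not apply.

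\end{document}
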